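\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\arabic*)}

\newtheorem{defn}{Definition}[subsection]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{exmp}[defn]{Example}
\newtheorem*{prob}{Problem}
\newtheorem*{thmSS}{Theorem SS}
\newtheorem*{thmSN}{Theorem SN}
\newtheorem*{corSC}{Corollary SC}
\newtheorem*{thmG}{Theorem G}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\HD}{\mathcal{HD}}
\newcommand{\GH}{\mathcal{GH}}

\title{Shadowing in $L^p$ Spaces from a Single Pseudotrajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D'Aniello, Darji and Maiuriello proved that, for the composition operator of a
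dissipative system of bounded distortion, shadowing is equivalent to generalized
hyperbolicity, and also to one of three growth conditions on the measure. We give
a short proof that starts from the definitions and uses neither spectral theory
nor any result on weighted shifts. Shadowing one explicit pseudotrajectory
produces an increasing sequence of real numbers. The three conditions correspond
to its three possible sign patterns. Applied pointwise, the same argument shows
that shadowing and generalized hyperbolicity coincide for composition operators
of invertible systems with no assumption of dissipativity or bounded distortion.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic theme of linear dynamics is how much hyperbolicity the shadowing property
forces. Bernardes, Cirilo, Darji, Messaoudi and Pujals \cite{BCDMP} showed that a
weak form of hyperbolic splitting already gives shadowing. Operators with such a
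splitting were named generalized hyperbolic in \cite{CGP}. Bernardes and
Messaoudi \cite{BM} then determined which bilateral weighted shifts have the
shadowing property. D'Aniello, Darji and Maiuriello \cite{DDM} extended that
characterization to dissipative composition operators of bounded distortion on
$L^p(X)$, and deduced that in this class shadowing implies generalized
hyperbolicity. Recent preprints show that this implication fails for general
Banach space operators \cite{MNST,P}, even on $\ell^p$ with $1<p<\infty$ and
$p\ne2$ \cite{MNST}, and that it holds on separable Hilbert spaces \cite{P}.

The hard direction of the theorem in \cite{DDM} is that shadowing forces one of
three growth conditions. The original proof constructs a factor map onto a
weighted shift, shows that shadowing passes to this factor, and then invokes the
theorem of \cite{BM}, where the three cases are actually separated. Bernardes and
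Bonilla \cite{BB} have since given a simpler proof of the shift theorem for
$1<p<\infty$. Their approach rests on the theorem of Dragi\v{c}evi\'c and Pituk
\cite{DP} that an invertible operator has the shadowing property exactly when its
surjective spectrum misses the unit circle.

In this article we prove the theorem of \cite{DDM}, for all $1\le p<\infty$ and
for real or complex scalars, without any of these ingredients. The idea is as
follows. Let $W$ generate the system. We shadow one pseudotrajectory made of
multiples of the functions $\chi_{f^k(W)}$, and average the shadowing function
over $W$. This gives real numbers $s_k$ with
\[
 s_{k+1}-s_k=\delta\,\mu(f^k(W))^{-1/p}
 \qquad\text{and}\qquad |s_k|\le C\,(s_{k+1}-s_k).
\]
Such a sequence grows geometrically where it is positive and shrinks
geometrically where it is negative. Being increasing, it changes sign at most
once, and this is the whole trichotomy. The converse direction comes from
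integrating the distortion inequality.

Several ideas here are borrowed. Testing shadowing on explicit pseudotrajectories
is the method of \cite{BM}. Forcing a linear equation along a normalized solution
and extracting exponential bounds from an inequality between a sum and its terms
is the classical technique behind the theorems of Perron, Maizel and Pliss; see
\cite{Co,T}. Lemma~\ref{sign} below is in essence a one-dimensional case of that
theory. Our splitting in the sufficiency proof is the one in \cite{DDM}. What we
add is the direct reduction to one monotone sequence, whose sign decides all the
cases at once.

The argument also yields Theorem~G, which drops both dissipativity and bounded
distortion. It answers the questions at the end of \cite{DDM} on whether
shadowing and generalized hyperbolicity still agree without these hypotheses. We
have not found this statement in the literature. Its separable case with $p=2$,
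as far as the equivalence of those two properties is concerned, is covered by
\cite{P}. Closely related results on one-sided invertibility and essential
spectra of weighted composition operators are due to Antonevich \cite{A} and
Kitover \cite{K}, and it may be possible to derive it from such results together
with \cite{DP}.

Section~2 fixes the definitions. Section~3 states the results and gives an
example. Section~4 contains the proofs, and Section~5 a question. The proof of
the theorem of \cite{DDM} consists of Proposition~\ref{ghsh} and
Subsections~\ref{secSS} and~\ref{secSN}.

\section{Definitions and Background Results}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$.

\subsection{Shadowing and Generalized Hyperbolicity}

Let $T$ be an invertible bounded operator on a Banach space $E$.

\begin{defn}
A \emph{$\delta$-pseudotrajectory} is a sequence $\{x_n\}_{n\in\Z}$ in $E$ with
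$\|Tx_n-x_{n+1}\|\le\delta$ for all $n$. The operator $T$ has the
\emph{shadowing property} if each $\epsilon>0$ admits a $\delta>0$ such that, for
any $\delta$-pseudotrajectory, some $x\in E$ satisfies $\|T^nx-x_n\|<\epsilon$
for all $n\in\Z$.
\end{defn}

\begin{defn}
We call $T$ \emph{generalized hyperbolic} if $E=M\oplus N$ for closed subspaces
with $T(M)\subseteq M$ and $T^{-1}(N)\subseteq N$, and there are $D\ge1$ and
$0<\theta<1$ with
\[
 \|T^n|_M\|\le D\theta^n,\qquad \|T^{-n}|_N\|\le D\theta^n\qquad(n\in\N).
\]
It is a \emph{contraction} if one can take $N=\{0\}$, and a \emph{dilation} if
one can take $M=\{0\}$.
\end{defn}

These bounds say that $T|_M$ and $T^{-1}|_N$ have spectral radius less than $1$,
which is the sense in which contraction is proved in \cite{DDM}. Both
restrictions have norm at most $\theta$ for the equivalent norm
$\sup_{n\ge0}\theta^{-n}\|T^nx\|+\sup_{n\ge0}\theta^{-n}\|T^{-n}y\|$ of $x+y$,
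where $x\in M$ and $y\in N$.

The next fact is \cite[Theorem A]{BCDMP}. We include its standard proof.

\begin{prop}\label{ghsh}
A generalized hyperbolic operator has the shadowing property.
\end{prop}

\begin{proof}
Let $P$ and $Q$ be the projections onto $M$ and $N$. Given a
$\delta$-pseudotrajectory $\{x_n\}$, put $z_n=x_{n+1}-Tx_n$ and
\[
 y_n=\sum_{j\ge0}T^jPz_{n-1-j}-\sum_{j\ge1}T^{-j}Qz_{n-1+j}.
\]
Then $y_{n+1}-Ty_n=z_n$, so $\{x_n-y_n\}$ is an orbit of $T$. Moreover
$\|y_n\|\le\delta D(\|P\|+\|Q\|)/(1-\theta)$, which is less than $\epsilon$ for
small $\delta$.
\end{proof}

\subsection{Composition Operators and Bounded Distortion}

Throughout, $1\le p<\infty$, $(X,\B,\mu)$ is a $\sigma$-finite measure space, and
$f:X\to X$ is a bimeasurable bijection for which there is $c\ge1$ with
\begin{equation}\label{star}
 c^{-1}\mu(B)\le\mu(f(B))\le c\,\mu(B)\qquad(B\in\B).\tag{$\star$}
\end{equation}
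This is the standing assumption of \cite{DDM}. It makes
$T_f\varphi=\varphi\circ f$ an invertible bounded operator on $L^p(X)$. We regard
$L^p(B)$ as the subspace of functions vanishing outside $B$. Writing
$\mu f^k$ for the measure $B\mapsto\mu(f^k(B))$, we have
\begin{equation}\label{change}
 T_f^{-k}\chi_B=\chi_{f^k(B)},\qquad
 \|T_f^{-k}\varphi\|^p=\int_X|\varphi|^p\,d(\mu f^k)\qquad(k\in\Z).
\end{equation}

\begin{defn}
The system is \emph{dissipative, generated by $W\in\B$}, if $0<\mu(W)<\infty$ and
the sets $W_k=f^k(W)$, $k\in\Z$, partition $X$. It has \emph{bounded distortion}
if, in addition, there is $K\ge1$ such that
\begin{equation}\label{bd}
 \frac1K\,\frac{\mu(W_k)}{\mu(W)}\,\mu(B)\le\mu(f^k(B))\le
 K\,\frac{\mu(W_k)}{\mu(W)}\,\mu(B)\tag{$\Diamond$}
\end{equation}
for all $k\in\Z$ and all measurable $B\subseteq W$.
\end{defn}

\section{Main Results and an Example}

\subsection{Shadowing Results}

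The three conditions of \cite{DDM} are
\begin{gather}
 \limsup_{n\to\infty}\ \sup_{k\in\Z}
 \Bigl(\frac{\mu(W_k)}{\mu(W_{k+n})}\Bigr)^{1/n}<1,\tag{$\HC$}\\
 \liminf_{n\to\infty}\ \inf_{k\in\Z}
 \Bigl(\frac{\mu(W_k)}{\mu(W_{k+n})}\Bigr)^{1/n}>1,\tag{$\HD$}\\
 \limsup_{n\to\infty}\ \sup_{k\le0}
 \Bigl(\frac{\mu(W_{k-n})}{\mu(W_k)}\Bigr)^{1/n}<1
 \ \text{ and }\
 \liminf_{n\to\infty}\ \inf_{k\ge0}
 \Bigl(\frac{\mu(W_k)}{\mu(W_{k+n})}\Bigr)^{1/n}>1.\tag{$\GH$}
\end{gather}
The next three statements are due to D'Aniello, Darji and Maiuriello, and we keep
their labels. Corollary~SC combines their Corollaries SC and GH. In all three,
the system is dissipative of bounded distortion, generated by $W$.

\begin{thmSS}[Sufficiency]
Under $\HC$, $\HD$ or $\GH$, the operator $T_f$ is respectively a contraction, a
dilation or generalized hyperbolic.
\end{thmSS}

\begin{thmSN}[Necessity]
The shadowing property of $T_f$ implies $\HC$, $\HD$ or $\GH$.
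\end{thmSN}

\begin{corSC}[Characterization]
These statements are equivalent.
\begin{enumerate}
 \item $T_f$ has the shadowing property.
 \item $\HC$, $\HD$ or $\GH$ holds.
 \item $T_f$ is generalized hyperbolic.
\end{enumerate}
\end{corSC}

\begin{proof}
Theorem~SN, Theorem~SS and Proposition~\ref{ghsh} give
(1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(1).
\end{proof}

Put $\rho_k=d(\mu f^k)/d\mu$.

\begin{rmk}\normalfont
Theorem~RN of \cite{DDM} is a restatement of these results. It assumes that the
essential infimum $m_k$ and supremum $M_k$ of $\rho_k$ on $W$ have bounded ratio.
Since $m_k\mu(B)\le\mu(f^k(B))\le M_k\mu(B)$ for $B\subseteq W$, condition
\eqref{bd} follows. Also, replacing each $\mu(W_k)$ by $m_k$ or $M_k$ changes the
quotients in $\HC$, $\HD$, $\GH$ by bounded factors, which do not affect the
limits.
\end{rmk}

Our last result assumes only \eqref{star}. It is not used in the proofs of the
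preceding ones.

\begin{thmG}[General systems]
These statements are equivalent.
\begin{enumerate}
 \item $T_f$ has the shadowing property.
 \item There are $A\in\B$ with $f(A)\subseteq A$, $D\ge1$ and $0<\theta<1$ such
 that, for all $n\in\N$,
 \[
  \rho_n\le D\theta^n\ \text{ a.e.\ on }A,\qquad
  \rho_{-n}\le D\theta^n\ \text{ a.e.\ on }X\setminus A.
 \]
 \item $T_f$ is generalized hyperbolic.
\end{enumerate}
\end{thmG}

\subsection{A Shadowing Example}

Bernardes, D'Aniello and Maiuriello \cite{BDM} showed that the characterization
by $\HC$, $\HD$, $\GH$ can fail without bounded distortion. Theorem~G shows how
this happens: different orbits may enter $A$ at very different times.

\begin{exmp}\normalfont
Let $X=\Z\times\N$, $f(k,j)=(k+1,j)$, $\mu(\{(k,j)\})=j^{-2}2^{-|k-j|}$ and
$W=\{0\}\times\N$. The set $A=\{(k,j):k\ge j\}$ satisfies Theorem~G(2) with
$D=1$ and $\theta=1/2$, so $T_f$ has the shadowing property. However,
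$k^{-2}\le\mu(W_k)\le3$ for $k\in\N$, which excludes all of $\HC$, $\HD$ and
$\GH$.
\end{exmp}

\section{Shadowing Proofs}

From now on $T=T_f$.

\subsection{Proof of Theorem SS}\label{secSS}

We start with two observations that serve for both directions. Let
\[
 v_k=\|\chi_{W_k}\|=\mu(W_k)^{1/p}.
\]
First, by \eqref{change}, integrating $|\psi|^p$ against the measures in
\eqref{bd} gives
\begin{equation}\label{norm}
 \frac1K\,\frac{v_k}{v_0}\,\|\psi\|\le\|T^{-k}\psi\|\le
 K\,\frac{v_k}{v_0}\,\|\psi\|\qquad(\psi\in L^p(W),\ k\in\Z).
\end{equation}

Second, the three conditions have a common form. For $J\subseteq\Z$, consider the
statement that, for some $D\ge1$, some $0<\theta<1$ and all $n\in\N$,
\begin{equation}\label{EJ}
 v_{k+n}\le D\theta^nv_k\quad(k\in J),\qquad
 v_{k-n}\le D\theta^nv_k\quad(k\notin J).
\end{equation}
By \eqref{star}, each quotient $v_{k\pm n}/v_k$ is at most $c^n$, so the bounds
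on the limits in $\HC$, $\HD$, $\GH$ amount to bounds of the form $D\theta^n$ for
all $n$. Also by \eqref{star}, moving $k$ by one changes such a quotient by a
factor of at most $c^2$, so the endpoint of a half-line affects only $D$. Hence
\begin{center}
$\HC$, $\HD$, $\GH$ are \eqref{EJ} for $J=\emptyset$, $J=\Z$,
$J=\{k:k\ge r\}$, respectively,
\end{center}
where $r$ is any integer.

\begin{proof}[Proof of Theorem SS]
Suppose \eqref{EJ} holds for one of these sets $J$. Put $A=\bigcup_{k\in J}W_k$,
$N=L^p(A)$ and $M=L^p(X\setminus A)$. As $f(A)\subseteq A$, we have
$T^{-1}(N)\subseteq N$ and $T(M)\subseteq M$. For $\varphi\in L^p(W_k)$, two
applications of \eqref{norm} to $\psi=T^k\varphi$ give
\[
 \|T^{-j}\varphi\|\le K^2\,\frac{v_{k+j}}{v_k}\,\|\varphi\|\qquad(j\in\Z).
\]
The pieces $\varphi\chi_{W_k}$ of an arbitrary $\varphi$ have disjoint supports,
and so do their images under $T^{-j}$. Adding $p$-th powers and using \eqref{EJ},
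we get $\|T^{-n}|_N\|\le K^2D\theta^n$ and $\|T^n|_M\|\le K^2D\theta^n$. Finally,
$N=\{0\}$ if $J=\emptyset$, and $M=\{0\}$ if $J=\Z$.
\end{proof}

\subsection{Proof of Theorem SN}\label{secSN}

\begin{lem}\label{sign}
Let $\{s_k\}_{k\in\Z}$ be real numbers with $a_k=s_{k+1}-s_k>0$ and
$|s_k|\le Ca_k$ for all $k$. Put $\theta=C/(C+1)$ and $D=2(C+1)$. Then, for
$n\in\N$,
\[
 a_k\le D\theta^na_{k+n}\ \text{ if }s_k+s_{k+1}\ge0,\qquad
 a_k\le D\theta^na_{k-n}\ \text{ if }s_k+s_{k+1}<0.
\]
\end{lem}

\begin{proof}
Both $s_j$ and $-s_{j+1}$ are at most $|s_j|\le C(s_{j+1}-s_j)$. Rearranging,
$s_j\le\theta s_{j+1}$ and $-s_{j+1}\le-\theta s_j$ for every $j$. In the two
cases we therefore have, respectively,
\begin{gather*}
 a_k\le2s_{k+1}\le2\theta^{n-1}s_{k+n}\le D\theta^na_{k+n},\\
 a_k\le-2s_k\le-2\theta^ns_{k-n}\le D\theta^na_{k-n}.\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Theorem SN]
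Let $\delta$ correspond to $\epsilon=1$. Put $a_k=\delta/v_k$, and define $S_k$,
$k\in\Z$, by $S_0=0$ and $S_{k+1}-S_k=a_k$. The functions $x_{-k}=S_k\chi_{W_k}$
form a $\delta$-pseudotrajectory, since
$Tx_{-k-1}-x_{-k}=a_k\chi_{W_k}$ has norm $\delta$. So some $\varphi\in L^p(X)$
satisfies
\[
 \|T^{-k}(\varphi-S_k\chi_W)\|<1\qquad(k\in\Z).
\]
Replacing $\varphi$ by $\chi_W\operatorname{Re}\varphi$ does not increase these
norms, so we may assume that $\varphi$ is real and lies in $L^p(W)$. Let $t$ be
its mean value on $W$, and put $s_k=S_k-t$. By H\"older's inequality and
\eqref{norm},
\[
 |s_k|\le\frac{\|\varphi-S_k\chi_W\|}{v_0}\le\frac{K}{v_k}=\frac K\delta\,a_k.
\]
Lemma~\ref{sign} now gives \eqref{EJ} for $J=\{k:s_k+s_{k+1}\ge0\}$. Since $s_k$
is increasing, $J$ is empty, all of $\Z$, or a half-line $\{k:k\ge r\}$. These
are the cases $\HC$, $\HD$ and $\GH$.
\end{proof}

This completes the proof of the theorem of \cite{DDM}.

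\subsection{Proof of Theorem G}

By \eqref{change}, statement (2) gives (3) with $N=L^p(A)$ and
$M=L^p(X\setminus A)$. Proposition~\ref{ghsh} gives (3)$\Rightarrow$(1). To prove
(1)$\Rightarrow$(2), we repeat the last argument with functions in place of the
numbers $a_k$, $S_k$ and $t$.

Choose $\rho_1$ with values in $[c^{-1},c]$, and choose the other $\rho_k$ so
that the chain rule $\rho_{j+k}=\rho_j\cdot(\rho_k\circ f^j)$ holds everywhere.
Put $a_k=\rho_k^{-1/p}$, $S_0=0$ and $S_{k+1}-S_k=a_k$. Each of these functions
is bounded, $a_0=1$, and
\begin{equation}\label{cocycle}
 \|T^{-k}\varphi\|=\|\varphi/a_k\|,\qquad
 a_{j+k}=a_j\cdot(a_k\circ f^j),\qquad
 S_{k+1}=1+a_1\cdot(S_k\circ f).
\end{equation}
The last identity holds because its two sides agree at $k=0$ and have the same
increments.

Let $\delta$ correspond to $\epsilon=1$, and put $C=2/\delta$. For a unit vector
$\psi$, the functions $x_{-k}=\delta T^{-k}(S_k\psi)$ form a
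$\delta$-pseudotrajectory, since $Tx_{-k-1}-x_{-k}=\delta T^{-k}(a_k\psi)$ has
norm $\delta$. So some $\varphi$ satisfies
$\|(\varphi-\delta S_k\psi)/a_k\|<1$ for all $k$, and in particular
$\|\varphi\|<1$. The pointwise inequality
\[
 \frac{\delta|S_k\psi|}{1+a_k}\le|\varphi|+\frac{|\varphi-\delta S_k\psi|}{a_k}
\]
gives $\|\psi S_k/(1+a_k)\|\le C$. As $\psi$ is arbitrary and $\mu$ is
$\sigma$-finite, $|S_k|\le C(1+a_k)$ almost everywhere. After discarding an
invariant null set, this holds everywhere and for every $k$.

The role of $t$ is played by the measurable function
\[
 g=\sup_{k\in\Z}\,(S_k-Ca_k).
\]
We have just shown that $g\le C$, and the term $k=0$ shows that $g\ge-C$.
Replacing $k$ by $k+1$ in the supremum and using \eqref{cocycle}, we find that
$g=1+a_1\cdot(g\circ f)$. Hence the functions $s_k=-a_k\cdot(g\circ f^k)$ satisfy
\[
 s_{k+1}-s_k=a_k,\qquad |s_k|\le Ca_k,\qquad
 s_k+s_{k+1}=a_k\cdot(1-2g\circ f^k).
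\]
Let $A=\{g\le1/2\}$. Then $f^k(x)\in A$ exactly when $s_k(x)+s_{k+1}(x)\ge0$.
Since $s_k(x)$ increases with $k$, it follows that $f(A)\subseteq A$.
Lemma~\ref{sign}, applied at each point with $k=0$, gives $1/a_n\le D\theta^n$ on
$A$ and $1/a_{-n}\le D\theta^n$ off $A$. Taking $p$-th powers proves (2).\qed

\begin{rmk}\normalfont
Suppose that $f$ is conservative, that is, every wandering set is null. The set
$A\setminus f(A)$ is wandering, so $M$ and $N$ are then invariant under both $T$
and $T^{-1}$. Thus, for conservative systems, $T_f$ has the shadowing property if
and only if it is hyperbolic. This never happens when $0<\mu(X)<\infty$, because
$T_f$ fixes the constant functions.
\end{rmk}

\section{Open Questions}

Our proofs use the invertibility of $f$ to arrange each orbit along a line, on
which a monotone sequence can change sign only once. They say nothing about the
following question.

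\begin{prob}
Let $f$ be a non-invertible map for which $T_f$ is bounded on $L^p(X)$. Is there
a description, in the spirit of Theorem~G(2), of when $T_f$ has the positive
shadowing property, that is, shadowing for pseudotrajectories indexed by $\N_0$?
\end{prob}

\end{document}
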